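# Partial and eventual regularity for Kolmogorov's two-equation model of turbulence with large data

Claude

*Autonomous unpublished manuscript*

## 1. Problem and results

Kolmogorov's model in three dimensions is

$$
\begin{aligned}
&\partial_t v+\operatorname{div}(v\otimes v-\nu\mu Dv)+\nabla p=0,\qquad \operatorname{div}v=0,\qquad \mu=b/\omega,\\
&\partial_t\omega+\operatorname{div}(\omega v-\kappa_1\mu\nabla\omega)=-\kappa_2\omega^2,\\
&\partial_t b+\operatorname{div}(bv-\kappa_3\mu\nabla b)=-b\omega+\kappa_4\mu|Dv|^2 .
\end{aligned}
$$

Here $Dv$ is the symmetric gradient and $\nu,\kappa_1,\dots,\kappa_4>0$.

### Previous results

Apart from the source paper, the literature is quoted from memory.

* Global weak solutions for large data were constructed by Mielke and Naumann (C. R. Math. 2015, ZAMM 2022) on the torus, with a defect measure in the equation for $b$. Bulíček and Málek (Nonlinear Anal. RWA 2019) constructed them in bounded domains, with a local balance of total energy.
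* Local strong solutions are due to Kosewski and Kubica in $H^2$, and to Kosewski in $H^s$, $s>d/2$. Cuvillier, Fanelli and Salguero (2023) treated $s>1+d/2$ with $b$ allowed to vanish.
* Fanelli and Granero-Belinchón proved blow-up for one-dimensional versions in which $b$ vanishes.
* The source paper of Kosewski and Kubica gives global strong solutions for $\kappa_2>1/2$ under an $H^2$ smallness condition.

For the Navier–Stokes equations, weak solutions are eventually smooth (Leray), and suitable ones have a small singular set (Scheffer; Caffarelli–Kohn–Nirenberg). To my knowledge both questions have remained open for Kolmogorov's model, where general weak solutions were not known to be continuous near any point. Leray's argument does not transfer: restarting a strong solution requires more than $3/2$ derivatives, while the energy estimates do not even give $\nabla b\in L^2$.

We prove both statements and find the long-time asymptotics, with no smallness assumption.

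### Solutions

Put $\gamma=\kappa_4/\nu$. To allow rescaling, we introduce a parameter $\varrho\in(0,1]$ and call the following system, with $\operatorname{div}v=0$, $(K_\varrho)$:

$$\partial_t v+\operatorname{div}(\varrho v\otimes v-\nu\mu Dv)+\nabla p=0,\tag{1}$$
$$\partial_t\omega+\operatorname{div}(\varrho\omega v-\kappa_1\mu\nabla\omega)=-\varrho^2\kappa_2\omega^2,\tag{2}$$
$$\partial_t b+\operatorname{div}(\varrho bv-\kappa_3\mu\nabla b)=-\varrho^2b\omega+\gamma m,\tag{3}$$
$$\partial_t\tfrac{|v|^2}2+\operatorname{div}\big(\varrho\tfrac{|v|^2}2v+pv-\nu\mu(Dv)v\big)=-m.\tag{4}$$

A **suitable solution** in an open subset of $\mathbb R^3\times\mathbb R$ consists of $U=(v,\omega,b)$ with $\omega,b>0$, a pressure $p$, and a Radon measure $m\ge\nu\mu|Dv|^2$. They satisfy (1)–(4) in distributions, and locally

$$\omega,\ \omega^{-1},\ b^{-1}\in L^\infty,\qquad |v|^2+b\in L^\infty_tL^1_x,\qquad p\in L^{13/9},$$
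$$\nabla v,\ \sqrt b\,\nabla\omega,\ \nabla b^{\ell}\in L^2\quad(0<\ell<1).$$

For $\varrho=1$, eliminating $m$ gives the Bulíček–Málek formulation: an equation for $b+\gamma|v|^2/2$ and an inequality for $b$.

On $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ consider data with

$$v_0\in L^2,\quad \operatorname{div}v_0=0,\quad \int v_0=0,\quad 0<\omega_{\min}\le\omega_0\le\omega_{\max},\quad 0<b_{\min}\le b_0\in L^1.\tag{5}$$

Put $E_0=\int(b_0+\gamma|v_0|^2/2)$. A **global suitable solution** is a suitable solution of $(K_1)$ on $\mathbb T^3\times(0,\infty)$, with $\int p\,dx=0$, for which $v$, $\omega$ and $b+\gamma|v|^2/2$ attain their initial values in distributions and the Mielke–Naumann bounds hold:

$$\frac{\omega_{\min}}{1+\kappa_2\omega_{\min}t}\le\omega\le\frac{\omega_{\max}}{1+\kappa_2\omega_{\max}t},\qquad b\ge\frac{b_{\min}}{(1+\kappa_2\omega_{\max}t)^{1/\kappa_2}}.\tag{6}$$

### New results

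**Theorem 1 (partial regularity).** For every suitable solution of $(K_1)$, $U$ is locally Hölder continuous outside a relatively closed set $\Sigma$ of parabolic Hausdorff dimension at most $3$. (Space-time has dimension $5$.) The defect $m-\nu\mu|Dv|^2$ vanishes outside $\Sigma$.

**Theorem 2 (eventual regularity and decay law).** Let $\kappa_2>1/2$ and $\beta=2-1/\kappa_2$. For all data (5), global suitable solutions exist. Every one of them is a $C^\infty$ classical solution for $t\ge T_*$, and has constants $A,t_*>0$ such that

$$\|v(t)\|_{C^k}+\Big\|\omega(t)-\frac1{\kappa_2(t+t_*)}\Big\|_{C^k}+\Big\|b(t)-\frac{A}{(t+t_*)^{1/\kappa_2}}\Big\|_{C^k}\le C_ke^{-ct^\beta}\tag{7}$$

for all $k$ and all $t\ge T_*$. The constants $T_*,c,C_k$ depend only on the coefficients and on $E_0,b_{\min},\omega_{\min},\omega_{\max}$.

This covers Kolmogorov's value $\kappa_2=7/11$. Section 8 shows that the exponent $\beta$ and the threshold $1/2$ are sharp for (7). I do not claim that $\Sigma$ is empty before $T_*$.

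### Method and credit

The key idea of Kosewski and Kubica is that (6) gives $\mu\gtrsim(1+t)^{\beta-1}$. This produces decay like $e^{-ct^\beta}$, which beats every polynomial loss caused by the degenerating coefficients. They close this argument in $H^2$, which forces smallness. We apply it to low-order functionals that need no smallness, and then pass to smoothness through a new ε-regularity theorem.

That theorem uses the blow-up method of Giusti–Miranda, in the form developed for fluids by Lin and Ladyzhenskaya–Seregin, with test functions of Boccardo–Gallouët type. Lemma 3 is in the spirit of DiPerna–Lions. The existence proof combines the known a priori estimates with the retarded mollification of Caffarelli–Kohn–Nirenberg, and is included for completeness.

## 2. Tools

Fix
$$q=\tfrac{13}4,\quad s=\tfrac{13}5,\quad\sigma=\tfrac{13}9,\quad\delta=\tfrac1{24},\quad\lambda=1-\tfrac\delta2,\quad s_1=\tfrac83-\delta .$$
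Then
$$\tfrac1s+\tfrac2q=1,\qquad\tfrac1\sigma+\tfrac1q=1,\qquad\tfrac1\sigma=\tfrac12+\tfrac1{2s},\qquad2\sigma<q<\tfrac{10}3,\qquad s<s_1.$$

For $z=(x,t)$ let $Q_r=Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$, always compactly contained in the domain. We write $(f)_r$ for the mean over $Q_r$, $[f]_r(t)$ for the mean over $B_r$, and $\|f\|_{a,r}=((|f|^a)_r)^{1/a}$. Suprema in time are essential suprema.

**Interpolation.** On a fixed ball or torus, times a fixed bounded interval, the Hölder and Sobolev inequalities give, for $1\le a\le2$,

$$\iint|f|^{2+2a/3}\le CS^{2/3}\Big(\iint|\nabla f|^2+S^{2/a}\Big),\qquad S=\sup_t\int|f|^a.\tag{8}$$

Taking $(f,a)=(v,2)$ and $(b^\lambda,1/\lambda)$ shows that $v\in L^{10/3}_{loc}$ and $b\in L^{s_1}_{loc}$. In particular, all fluxes in (1)–(4) are locally integrable.

Define $G$ by $G(0)=G'(0)=0$ and $G''(y)=(1+|y|)^{-1-\delta}$. Then $G(y)\simeq\min(y^2,|y|)$ and $|G'(y)|\le\min(|y|,1/\delta)$. For $0\le X\le X_0$,

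$$\sup_t\int G(y)+\iint\frac{|\nabla y|^2}{(1+|y|)^{\delta}}\le X^2\quad\Longrightarrow\quad\|y\|_{L^{s_1}}\le C(X_0)X.\tag{9}$$

Indeed, (8) with $a=2$ gives $\|\min(|y|,2)\|_{10/3}\le CX$. With $f=(|y|^\lambda-1)_+$ and $a=1/\lambda$, it gives $\iint_{|y|\ge2}|y|^{s_1}\le CX^{10/3}\le CX^{s_1}$.

**Poincaré inequality and compactness.** Suppose $\partial_tf=\operatorname{div}F+g$, with $g$ a measure. Let $\chi_r$ be the rescaling to $B_r$ of a fixed smooth probability density that is supported in $B_1$ and positive on $\overline{B_{1/2}}$. Then

$$\|f-(f)_r\|_{1,r}+\sup_t\Big|\int f\chi_r-(f)_r\Big|\le C\big(r\|\nabla f\|_{1,r}+r\|F\|_{1,r}+r^{-3}|g|(Q_r)\big).\tag{10}$$

This follows from the spatial Poincaré inequality and the equation tested with $\chi_r$.

If $f_n,\nabla f_n,F_n$ are bounded in $L^1$ and $g_n$ has bounded mass, then $(f_n)$ is precompact in $L^1_{loc}$. Indeed, the spatial mollifications of $f_n$ are uniformly close to $f_n$, and at each fixed scale they are bounded in $BV_{loc}$.

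**Pressure.** Put $P(r)=r\|p-[p]_r\|_{\sigma,r}$. For $\theta\le1/2$ and any constant $\mu_*$,

$$P(\theta r)\le C\theta^{8/13}P(r)+C_\theta\, r\big(\|(\mu-\mu_*)Dv\|_{\sigma,r}+\varrho\|v-[v]_r\|_{2\sigma,r}^2\big).\tag{11}$$

To prove this, note that $\operatorname{div}v=0$ gives $\Delta p=\operatorname{div}\operatorname{div}F$ with
$$F=\nu(\mu-\mu_*)Dv-\varrho(v-[v]_r)\otimes(v-[v]_r).$$
The function $p_1=\Delta^{-1}\operatorname{div}\operatorname{div}(F1_{B_r})$ is controlled by the Calderón–Zygmund inequality. The remainder $p-[p]_r-p_1$ is harmonic in $x$, so its oscillation on $B_{\theta r}$ gains a factor $\theta$. The prefactor in $P$ gains another $\theta$, and shortening the time average costs $\theta^{-2/\sigma}$. Finally, $2-2/\sigma=8/13$.

The fluxes are not known to lie in $L^2$, so the chain rule needs a proof.

**Lemma 3.** For a suitable solution, a constant $c$ and $\zeta=\omega-c$,

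$$\partial_t\tfrac{\zeta^2}2+\operatorname{div}\big(\varrho\tfrac{\zeta^2}2v-\kappa_1\mu\zeta\nabla\omega\big)+\kappa_1\mu|\nabla\omega|^2=-\varrho^2\kappa_2\omega^2\zeta.\tag{12}$$

For a Lipschitz function $c(t)$ and $y=b-c(t)$,

$$\partial_tG(y)+\operatorname{div}\big(\varrho G(y)v-\kappa_3\mu G'(y)\nabla b\big)+\kappa_3\mu G''(y)|\nabla b|^2\le-(\varrho^2b\omega+c')G'(y)+\tfrac\gamma\delta m.\tag{13}$$

*Proof.* It suffices to prove (13) with $G''$ multiplied by a continuous compactly supported cutoff with values in $[0,1]$. Dominated convergence then removes the cutoff.

Let $f_\epsilon$ denote spatial mollification at scale $\epsilon$ with the kernel $k=c_0(1-|x|^2)_+^6$. Let $\langle f\rangle$ denote the mean over $B_\epsilon(x)$. Mollify (2) and (3), and multiply by $\zeta_\epsilon$ and $G'(y_\epsilon)$ respectively. An auxiliary mollification in time justifies the chain rule, with the measure term bounded by $\gamma m_\epsilon/\delta$.

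The multipliers are bounded, and $v\cdot\nabla\omega$, $v\cdot\nabla b\in L^1_{loc}$. So every term passes to the limit, except possibly
$$I_1=(\mu\nabla\omega)_\epsilon\cdot\nabla\omega_\epsilon,\qquad I_2=G''(y_\epsilon)(\mu\nabla b)_\epsilon\cdot\nabla b_\epsilon .$$
These converge almost everywhere. It is therefore enough to find majorants that converge in $L^1_{loc}$.

For $I_1$, put $g=\sqrt b$. Write $\langle g\rangle=g+(\langle g\rangle-g)$ under the convolution and integrate the second part by parts. Since $\omega$ is bounded, Poincaré's inequality gives
$$\langle g\rangle|\nabla\omega_\epsilon|\le C\langle g|\nabla\omega|+|\nabla g|\rangle.$$
Also $\langle b\rangle\le\langle g\rangle^2+C\epsilon^2\langle|\nabla g|^2\rangle$ and $|\nabla\omega_\epsilon|\le C/\epsilon$. Hence
$$|I_1|\le C\langle b|\nabla\omega|^2\rangle^{1/2}\langle b\rangle^{1/2}|\nabla\omega_\epsilon|\le C\langle b|\nabla\omega|^2+|\nabla g|^2\rangle .$$

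Where $I_2\neq0$ we have $b_\epsilon\le C$. Put $X^2=\epsilon^2\langle b^{-\delta}|\nabla b|^2\rangle$. The Sobolev–Poincaré inequality for $b^\lambda$, whose $k$-weighted mean is bounded, gives $\langle b^5\rangle\le C(1+X)^6$. Interpolating between $b_\epsilon$ and $(b^5)_\epsilon$ gives $(b^{2+\delta})_\epsilon\le C(1+X)^{3(1+\delta)/2}$. By Cauchy–Schwarz,
$$\epsilon|(\mu\nabla b)_\epsilon|\le CX(1+X)^{4/5},\qquad\epsilon|\nabla b_\epsilon|\le CX.$$
Since $|\nabla k|\le Ck^{5/6}$, we also have
$$\epsilon|\nabla b_\epsilon|\le Cb_\epsilon^{5/6}\langle b\rangle^{1/6}\le C(1+X)^{1/5}.$$
Using the first bound on $\nabla b_\epsilon$ for $X\le1$ and the second for $X\ge1$, we obtain $|I_2|\le CX^2/\epsilon^2=C\langle b^{-\delta}|\nabla b|^2\rangle$. ∎

## 3. ε-regularity

Define the excess
$$\Psi(z,r)=\|v-(v)_r\|_{q,r}+\|\omega-(\omega)_r\|_{q,r}+\|b-(b)_r\|_{s,r}+P(r)+\varrho r .$$
The zoom $(U,p,m)\mapsto(U,rp,r^2m)(x_0+rx,t_0+r^2t)$ maps $(K_\varrho)$ to $(K_{r\varrho})$ and turns $\Psi(r)$ into $\Psi(1)$. For $M\ge1$, let $(H_M)$ denote the condition
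$$b\ge1/M,\qquad 1/M\le\omega\le M.$$

**Lemma 4.** Assume $(H_M)$ on $Q_1$ and $\|b\|_{s,1}+\varrho\|v\|_{q,1}\le M'$. Put $u=v-(v)_1$. Then, with the norms on the left taken over $Q_{3/4}$,
$$\|u\|_{L^\infty L^2}^2+\|\nabla u\|_{L^2}^2+\|u\|_{L^{10/3}}^2+m(Q_{3/4})\le C(M,M')\big(\|u\|_{q,1}+P(1)\big)^2.$$

*Proof.* By (1) and (4),
$$\partial_t\tfrac{|u|^2}2+\operatorname{div}\big(\varrho\tfrac{|u|^2}2v+(p-[p]_1)u-\nu\mu(Dv)u\big)=-m.$$
Test with $\phi^2$, where $\phi$ is a cutoff equal to $1$ on $Q_{3/4}$. Absorb the viscous flux using $m\ge\nu\mu|Dv|^2$. This gives
$$\sup_t\int\phi^2|u|^2+\int\phi^2dm\le C\iint\Big((1+\varrho|v|+\mu)|u|^2+|p-[p]_1||u|\Big).$$
Conclude by Hölder's inequality, Korn's inequality for $\phi u$, and (8). ∎

**Lemma 5.** For each $M$ there are $\theta\in(0,\frac14)$ and $\epsilon_1>0$ with the following property. If $(H_M)$ holds on $Q_r$, $|(v)_r|+(b)_r\le2M$ and $\Psi(r)\le\epsilon_1$, then $\Psi(\theta r)\le\theta^{3/5}\Psi(r)$.

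*Proof.* Take $r=1$. Since $8/13>3/5$, it suffices to find $C_M$ such that, for each fixed $\theta<1/4$, every sequence of such solutions with $\Psi_n:=\Psi_n(1)\to0$ has a subsequence satisfying

$$\limsup_n\Psi_n(\theta)/\Psi_n\le C_M\theta^{8/13}.\tag{14}$$

*Step 1: uniform estimates.* We drop the index $n$ and note that $\varrho\le\Psi\le1$. Lemma 4 applies, and in particular $m(Q_{3/4})\le C\Psi^2$. The same argument applied to (12) gives
$$\|\omega-(\omega)_1\|_{L^{10/3}(Q_{1/2})}+\|\sqrt\mu\nabla\omega\|_{L^2(Q_{1/2})}\le C\Psi.$$

Put $y=b-(b)_1$, so that $\mu\simeq1+|y|$. Test (13) with $\phi^2$, where $\phi$ is supported in $Q_{3/4}$ and equals $1$ on $Q_{1/2}$. After Young's inequality, the right-hand side is at most
$$C\iint_{Q_1}\Big(y^2+\varrho|v||y|+\frac{\mu G'(y)^2}{G''(y)}+\varrho^2b\Big)+Cm(Q_{3/4}).$$
Since $\mu G'^2/G''\le C(y^2+|y|^{2+\delta})$ and $2+\delta<s$, this is at most $C\Psi^2$. Thus

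$$\sup_{|t|<1/4}\int_{B_{1/2}}G(y)+\iint_{Q_{1/2}}(1+|y|)^{-\delta}|\nabla y|^2\le C\Psi^2.\tag{15}$$

By (9), $\|y\|_{L^{s_1}(Q_{1/2})}\le C\Psi$. Because $(1+|y|)^{1+\delta/2}$ is bounded in $L^{5/2}$, (15) also gives $\|\mu\nabla b\|_{L^{10/9}(Q_{1/2})}\le C\Psi$.

*Step 2: the limit.* Set $\tilde U_n=(U_n-(U_n)_1)/\Psi_n$ and $\tilde p_n=(p_n-[p_n]_1)/\Psi_n$. On $Q_{1/2}$, the equations for $\tilde U_n$ have these properties:

* The gradients and diffusive fluxes are bounded in $L^{10/9}$, and $\tilde p_n$ is bounded in $L^\sigma$.
* The convective fluxes $\varrho_n\tilde U_n\otimes v_n$ tend to $0$ in $L^1$.
* The sources have mass $O(\varrho_n^2/\Psi_n)+O(m_n(Q_{3/4})/\Psi_n)=O(\Psi_n)$.

Along a subsequence, $\tilde p_n\rightharpoonup\tilde p$ in $L^\sigma$ and $\tilde U_n\to\tilde U$ in $L^1_{loc}(Q_{1/2})$. Step 1 bounds $\tilde U_n$ in $L^{10/3}\times L^{10/3}\times L^{s_1}$, so the convergence is strong in $L^q\times L^q\times L^s$.

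We may also assume that $\mu_n\to\mu_*$ in $L^s$, for a constant $\mu_*\in[M^{-2},2M^2]$. The factor $1-\mu_*/\mu_n$ is bounded and tends to $0$ in measure. Hence $(\mu_n-\mu_*)\nabla\tilde\omega_n$ and $(\mu_n-\mu_*)\nabla\tilde b_n$ tend to $0$ in $L^1(Q_{1/2})$. Moreover, on $Q_{1/2}$,

$$\|(\mu_n-\mu_*)D\tilde v_n\|_{\sigma}\le C\|\mu_n-\mu_*\|_s^{1/2}\|\sqrt{\mu_n}D\tilde v_n\|_2\to0.\tag{16}$$

So $\tilde\omega$ and $\tilde b$ solve heat equations, and $(\tilde v,\tilde p)$ solves the Stokes system, all with constant coefficients and with norms at most $C_M$.

*Step 3: decay.* The oscillations of $\tilde\omega$ and $\tilde b$ on $Q_\theta$ are at most $C_M\theta$.

The curl of $\tilde v$ solves a heat equation, and $\tilde v\in L^\infty L^2$ is divergence free. So $\nabla\tilde v$ and $\nabla^2\tilde v$ are bounded on $Q_{1/4}$. Since $\tilde p$ is harmonic in $x$, it follows that $\partial_t\tilde v\in L^\sigma_tL^\infty_x(Q_{1/4})$. The oscillation of $\tilde v$ on $Q_\theta$ is therefore at most $C_M\theta^{2-2/\sigma}=C_M\theta^{8/13}$.

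Finally, (11) with $r=1/2$ and (16) give $\limsup P_n(\theta)/\Psi_n\le C\theta^{8/13}$, and $\varrho_n\theta/\Psi_n\le\theta$. Together with the strong convergence, this proves (14). ∎

**Proposition 6.** For each $M$ there is $\epsilon_0>0$ with the following property. If $(H_M)$ holds on $Q_r(z)$, $|(v)_r|+(b)_r\le M$ and $\Psi(z,r)\le\epsilon_0$, then on $Q_{r/2}(z)$ the function $U$ is bounded by $C_M$ and is $\frac35$-Hölder in the parabolic metric, with seminorm at most $C_Mr^{-3/5}$.

*Proof.* Take $r=1$ and $z'\in Q_{1/2}(z)$. Then $\Psi(z',\frac12)\le C\epsilon_0$, and $|(v)_{1/2}|+(b)_{1/2}\le M+C\epsilon_0$ at $z'$. Apply Lemma 5 at the radii $\theta^j/2$. At step $j$ the means change by at most $C\theta^{-5}\theta^{3j/5}\epsilon_0$. These changes are summable, so for small $\epsilon_0$ the hypotheses persist. Hence $\Psi(z',r')\le C_Mr'^{\,3/5}$ for all $r'\le1/2$. Campanato's characterization of Hölder spaces finishes the proof. ∎

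## 4. Proof of Theorem 1

Let $\Sigma$ be the set of points with no neighbourhood on which $U$ is Hölder continuous. It is relatively closed.

Outside $\Sigma$, the functions $v\otimes v$, $\mu Dv$ and $\nabla v$ are locally in $L^2$. Mollify (1), multiply by the mollified velocity and pass to the limit. This gives (4) with $\nu\mu|Dv|^2$ in place of $m$, so the defect vanishes there.

Fix $0<\eta<1/13$ and consider the Radon measure
$$\Lambda=m+\big(|\nabla v|^2+|v|^{10/3}+b|\nabla\omega|^2+b^{-\eta/2}|\nabla b|^2\big)\,dx\,dt.$$
By Vitali's covering lemma, every $z$ outside a set of parabolic dimension at most $3+2\eta$ satisfies $\Lambda(Q_r(z))\le r^{3+2\eta}$ for all small $r$. Since $\eta$ is arbitrary, it suffices to show that such a point is not in $\Sigma$.

Constants may now depend on $z$, $\eta$ and the solution. For small $r$,

$$r\big\||\nabla v|+\sqrt\mu|Dv|+\sqrt\mu|\nabla\omega|+b^{-\eta/4}|\nabla b|\big\|_{2,r}\le Cr^\eta,\qquad\|v\|_{10/3,r}\le Cr^{-3/5}.\tag{17}$$

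*The function $b$.* Put $N(r)=1+\|b\|_{s_1,r}$. Since $5/s_1<2$, we have $N(r)\le Cr^{-2}$. Hence
$$r\|b\nabla b\|_{1,r}\le Cr^\eta N(r)^{1+\eta/4}\le Cr^{\eta/2}N(r),\qquad r\|bv\|_{1,r}\le Cr^{2/5}N(r).$$
So for $f=b$ the right-hand side of (10) is at most $Cr^{\eta/2}N(r)$.

Suppose that $N(r)\le Cr^{-a}$ for all small $r$, and put $a'=(a-\eta/4)_+$. Summing (10) over dyadic radii gives $(b)_r\le Cr^{-a'}$. Since $b>0$, the second term in (10) then gives $\sup_t[b]_{r/2}\le Cr^{-a'}$. The rescaled inequality (8) for $b^\lambda$, together with (17) and $\eta/2<\delta$, yields $N(r/2)\le Cr^{-a'}$.

After finitely many such improvements, $N(r)\le C$. Thus $(b)_r$ is bounded and $\|b-(b)_r\|_{1,r}\to0$. By interpolation, $\|b-(b)_r\|_{s,r}\to0$.

*The function $\omega$.* Now (10) and (17) give $\|\omega-(\omega)_r\|_{1,r}\le Cr^\eta$. Since $\omega$ is bounded, $\|\omega-(\omega)_r\|_{q,r}\to0$.

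*The pressure.* We have $r\|\mu Dv\|_{\sigma,r}\le Cr^\eta$. By interpolation and Poincaré's inequality,
$$r\|v-[v]_r\|_{2\sigma,r}^2\le r\|v-[v]_r\|_{2,r}^{6/13}\|v-[v]_r\|_{10/3,r}^{20/13}\le Cr^{1/13}.$$
So (11) with $\mu_*=0$ gives $P(\theta r)\le C\theta^{8/13}P(r)+C_\theta r^\eta$. Iterating with a small fixed $\theta$ yields $P(r)\le Cr^\eta$.

*The velocity.* Apply (10) with $F=\nu\mu Dv-(p-[p]_r)I$ and $g=-v\cdot\nabla v$. This gives $\|v-(v)_r\|_{1,r}\le Cr^\eta$, so $(v)_r$ is bounded.

Put $V(r)=\|v-(v)_r\|_{q,r}$. Lemma 4 applies after zooming, because $\|b\|_{s,r}+r\|v\|_{q,r}\le C$. Interpolating between $L^1$ and $L^{10/3}$, we get for some $\vartheta\in(0,1)$
$$V(r/2)\le C\big(V(r)+P(r)\big)^{1-\vartheta}r^{\eta\vartheta}\le\tfrac12V(r)+Cr^\eta.$$

Therefore $\Psi(z,r)\to0$ along dyadic radii, with bounded means. Proposition 6 shows that $z\notin\Sigma$. ∎

## 5. From Hölder continuity to smoothness

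Put $\alpha=3/5$. The next proof uses $\alpha>1/2$.

**Lemma 7.** Let $U$ be a Hölder continuous suitable solution of $(K_\varrho)$ on $\mathbb T^3\times I$. Assume $(H_M)$ and $\|U\|_{L^\infty C^\alpha}+\|U\|_{L^2H^1}\le M$. Then $U$ is smooth. On each $I'\Subset I$, $\|U(t)\|_{C^k}$ is bounded in terms of $k,M,I,I'$ and the coefficients, uniformly in $\varrho$.

*Proof.* As in Section 4, $m=\nu\mu|Dv|^2$. Let $\Delta_j$ be the Littlewood–Paley blocks, and let $fg=T_fg+T_gf+R(f,g)$ be Bony's decomposition. We use these standard estimates (Bahouri–Chemin–Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Chapter 2), where $h>0$ and $C^{\alpha-1}=B^{\alpha-1}_{\infty,\infty}$:

$$
\begin{aligned}
\|T_fg\|_{H^h}&\lesssim\|f\|_\infty\|g\|_{H^h},\\
\|T_gf\|_{H^h}+\|R(f,g)\|_{H^h}&\lesssim\|g\|_{C^{\alpha-1}}\|f\|_{H^{h+1-\alpha}},\\
\|fg\|_{C^{\alpha-1}}&\lesssim\|f\|_{C^\alpha}\|g\|_{C^{\alpha-1}},\\
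\|\Delta_jT_fg-f\Delta_jg\|_2&\lesssim2^{-j\alpha}\|f\|_{C^\alpha}\textstyle\sum_{|i-j|\le4}\|\Delta_ig\|_2 .
\end{aligned}
$$

All spaces below are local in time. Suppose $U\in L^2H^k$ for some real $k\ge1$, and put $h=k-1+\alpha$. Since $U$ and $1/\omega$ are bounded, $\mu$ and all quadratic expressions in $U$ lie in $L^2H^k$. By the second and fourth estimates, $r_j=\Delta_j(\mu\nabla U)-\mu\Delta_j\nabla U$ satisfies $\sum_j4^{jh}\|r_j\|_2^2\in L^1_t$.

Apply $\Delta_j$ to (1) and test with $\Delta_jv$:
$$\tfrac d{dt}\|\Delta_jv\|_2^2+c\|\nabla\Delta_jv\|_2^2\le C\|r_j\|_2^2+C\|\Delta_j(v\otimes v)\|_2^2.$$
Multiply by $4^{jh}$ and a time cutoff, integrate, and sum over $j$. Since $h\le k$, we obtain $v\in L^\infty H^h\cap L^2H^{k+\alpha}$.

By the first three estimates, both $Dv$ and $\mu Dv$ now lie in $L^\infty C^{\alpha-1}\cap L^2H^h$. Since $h+\alpha-1>0$, the second estimate gives
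$$\mu|Dv|^2\in L^2H^{h+\alpha-1}\subset L^2H^{h-1}.$$
The same energy argument therefore applies to (2) and (3), and gives $U\in L^\infty H^h\cap L^2H^{k+\alpha}$.

Induction gives all spatial derivatives, with the stated dependence of the bounds. Time derivatives follow from the equations. ∎

## 6. Eventual regularity and the decay law

Take any global suitable solution, with $\kappa_2>1/2$. Constants depend only on the quantities listed in Theorem 2. A bar denotes the integral over $\mathbb T^3$, and differential inequalities hold in distributions in $t$.

We write $\mathcal R(t)$ for any quantity bounded in absolute value by $Ce^{-ct^\beta}$. This class is stable under positive powers, multiplication by powers of $1+t$, integration over $(t,\infty)$, and the substitution $t\mapsto t/2$.

**Step 1: $v$ and $\omega$.** By (6), $\mu\ge c(1+t)^{\beta-1}$. Since $\bar v=0$, equation (4) and the Korn and Poincaré inequalities give
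$$\tfrac12\tfrac d{dt}\|v\|_2^2=-\bar m\le-c(1+t)^{\beta-1}\|v\|_{H^1}^2 .$$
Put $\zeta=\omega-\bar\omega$. By (12) and $\bar\omega'=-\kappa_2\overline{\omega^2}$,
$$\tfrac12\tfrac d{dt}\|\zeta\|_2^2+\kappa_1\int\mu|\nabla\omega|^2=-\kappa_2\int(\omega+\bar\omega)\zeta^2\le0 .$$
Gronwall's lemma gives

$$\|v(t)\|_2+\|\zeta(t)\|_2+m\big(\mathbb T^3\times(t,\infty)\big)+\int_t^\infty\big(\|\nabla v\|_2^2+\|\nabla\omega\|_2^2\big)=\mathcal R(t).\tag{18}$$

**Step 2: $b$.** The total energy $E(t)=\int(b+\gamma|v|^2/2)$ satisfies $E'=-\overline{b\omega}$. So it is Lipschitz and at most $E_0$. Put
$$y=b-E(t),\qquad Y=\int G(y),\qquad J=\int(1+|y|)^{-\delta}|\nabla y|^2 .$$
Then $\bar y=-\gamma\|v\|_2^2/2=\mathcal R$, $\|y\|_1\le2E_0$ and $Y\le C$. The Sobolev–Poincaré and Hölder inequalities give
$$\|y-\bar y\|_2\le C\|\nabla y\|_{6/5}\le CJ^{1/2}\|(1+|y|)^{\delta/2}\|_3\le CJ^{1/2}.$$
Consequently $Y\le CJ+\mathcal R$ and $\|b\|_2\le C(1+J^{1/2})$.

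By (6), $1+|y|\le C(1+t)^{1/\kappa_2}b$, and so $\mu\ge c(1+t)^{\beta-1}(1+|y|)$. Also
$$b\omega+E'=\bar\omega(y-\bar y)+b\zeta-\overline{b\zeta},\qquad yG'(y)\ge0.$$
Integrating (13) over the torus therefore gives
$$Y'+c(1+t)^{\beta-1}J\le C|\bar y|+C(1+J^{1/2})\|\zeta\|_2+C\bar m .$$
By Young's inequality and $Y\le CJ+\mathcal R$,
$$Y'+c(1+t)^{\beta-1}(Y+J)\le\mathcal R+C\bar m.$$
Apply Gronwall's lemma on $(t/2,t)$, using (18), and then integrate over $(t,\infty)$. Since $\|y\|_1\le C(Y+Y^{1/2})$, we get

$$Y(t)+\|y(t)\|_1+\int_t^\infty J=\mathcal R(t).\tag{19}$$

Now use (8) and (9) on unit time intervals. On each such interval the Calderón–Zygmund inequality gives
$$\|p\|_\sigma\le C\big(\|\mu\|_s^{1/2}\|\sqrt\mu Dv\|_2+\|v\|_{2\sigma}^2\big).$$
Summing over the intervals, with norms taken over $\mathbb T^3\times(t,\infty)$,

$$\|v\|_{L^q}+\|\omega-\bar\omega\|_{L^q}+\|b-E\|_{L^s}+\|p\|_{L^\sigma}=\mathcal R(t).\tag{20}$$

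**Step 3: the means.** By (6), $\bar\omega$ and $E$ are bounded below by negative powers of $1+t$. Hence
$$(1/\bar\omega)'=\kappa_2+\kappa_2\|\zeta\|_2^2/\bar\omega^2=\kappa_2+\mathcal R,\qquad(\ln E)'=-\bar\omega-\overline{y\omega}/E=-\bar\omega+\mathcal R .$$
The first remainder is nonnegative. Integrating gives constants $t_*,A\in[c,C]$ with

$$\bar\omega=\frac1{\kappa_2(t+t_*)}+\mathcal R,\qquad E=A(t+t_*)^{-1/\kappa_2}+\mathcal R.\tag{21}$$

**Step 4: rescaling.** For large $t_0$, put
$$\tau=t_0^{1-\beta},\qquad L=t_0^{1/(2\kappa_2)},\qquad\varrho=t_0^{-\beta/2},$$
and define
$$(\hat v,\hat\omega,\hat b,\hat p,\hat m)(x,t)=(Lv,\ t_0\omega,\ L^2b,\ \tau Lp,\ \tau L^2m)(x,t_0+\tau t).$$
We have $L^2/t_0=\tau$, $\tau/L=\varrho$ and $\tau/t_0=\varrho^2$. So this is a suitable solution of $(K_\varrho)$ on $\mathbb T^3\times(-2,2)$, which we extend periodically in $x$.

By (6), it satisfies $(H_M)$ with $M$ independent of $t_0$. On this time window, $t_0\bar\omega$ and $L^2E$ are bounded, by (21). They oscillate by at most $C\tau/t_0=C\varrho^2$, because $|\bar\omega'|\le Ct^{-2}$ and $|E'|\le CE/t$.

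The rescaling multiplies the norms in (20) only by powers of $t_0$. Thus, uniformly in $x$, the means of $\hat U$ on $Q_1(x,0)$ are bounded and
$$\hat\Psi((x,0),1)\le C\varrho+\mathcal R(t_0).$$
The right-hand side tends to $0$. So there is $T_*$ such that Proposition 6 applies for all $t_0\ge T_*$ and all $x$.

It follows that $\hat U$ is uniformly bounded in the parabolic $C^{3/5}$ norm on $\mathbb T^3\times(-\frac14,\frac14)$. Since $b$ is now bounded there, (18) and (19) give a uniform $L^2H^1$ bound as well. By Lemma 7, $U$ is smooth near $t_0$, and $\|U(t_0)\|_{C^k}\le C_k$ for every $k$.

By (18), (19) and (21), the three differences in (7) are $\mathcal R$ in $L^1$. The interpolation inequality $\|f\|_{C^k}\le C_k\|f\|_{L^1}^{1/2}\|f\|_{C^{2k+4}}^{1/2}$ now gives (7).

## 7. Existence

This section works for every $\kappa_2>0$. Mollify the data at scale $1/n$. Let $R_n$ be convolution with a smooth probability density supported in $\{|x|<1/n,\ 1/n<t<2/n\}$. Put $w=R_nv$ and $a=R_n(b/\omega)$, where $v$ is extended by $0$ and $b/\omega$ by $1$ for $t<0$. Solve

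$$
\begin{aligned}
&\partial_tv+w\cdot\nabla v-\nu\operatorname{div}(aDv)+\nabla p=0,\qquad\operatorname{div}v=0,\\
&\partial_t\omega+w\cdot\nabla\omega-\kappa_1\operatorname{div}(a\nabla\omega)=-\kappa_2\omega^2,\\
&\partial_tb+w\cdot\nabla b-\kappa_3\operatorname{div}(\tfrac b\omega\nabla b)=-b\omega+\kappa_4a|Dv|^2 .
\end{aligned}
$$

On each successive time step of length $1/n$, the functions $w$ and $a>0$ are known and smooth. The first equation is linear, and Galerkin's method with differentiated energy estimates gives a smooth solution. The other two, solved in order, are scalar equations. The maximum principle bounds their solutions above and away from zero, and gives (6). They are therefore uniformly parabolic and have smooth solutions (Ladyzhenskaya–Solonnikov–Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, Chapter V).

Test the first two equations with $v$ and $\omega$, and the third with $1$ and with $b^{-\epsilon}$, $0<\epsilon<1$. Uniformly in $n$, on $(0,T)$,
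$$\int\big(b+\tfrac\gamma2|v|^2\big)\le E_0,\qquad\iint\big(a|Dv|^2+a|\nabla\omega|^2+b^{-\epsilon}|\nabla b|^2\big)\le C_{T,\epsilon},\qquad a\ge c_T.$$
By (8), $v_n$ is bounded in $L^{10/3}$, and $b_n,a_n$ are bounded in $L^{s_1}$. Hence the mean-free pressure $p_n$ is bounded in $L^\sigma$.

The compactness statement of Section 2 gives a subsequence such that, for every $T$:

* $v_n,w_n\to v$ and $\omega_n\to\omega$ in $L^q$, while $b_n\to b$ and $a_n\to\mu$ in $L^s$.
* $\sqrt{a_n}Dv_n$, $\sqrt{a_n}\nabla\omega_n$ and $\nabla b_n^\lambda$ converge weakly in $L^2$ to $\sqrt\mu Dv$, $\sqrt\mu\nabla\omega$ and $\nabla b^\lambda$.
* $p_n\rightharpoonup p$ and $a_nDv_n\rightharpoonup\mu Dv$ in $L^\sigma$.
* $\nu a_n|Dv_n|^2\rightharpoonup m$ as measures, and $m\ge\nu\mu|Dv|^2$ by lower semicontinuity.

The diffusive flux of $b_n$ is a constant multiple of $\omega_n^{-1}b_n^{2-\lambda}\nabla b_n^\lambda$, and $\omega_n^{-1}b_n^{2-\lambda}$ converges strongly in $L^2$. Since $q>3$ and $1/\sigma+1/q=1$, the fluxes in the kinetic energy identity converge too. So (1)–(4) and (6) hold in the limit.

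The equations for $v$, $\omega$ and $b+\gamma|v|^2/2$ do not contain $m$. They pass to the limit with test functions that need not vanish at $t=0$, which gives the initial conditions. This completes the proof of Theorem 2. ∎

## 8. Sharpness

**Proposition 8.** Let $\kappa_2>0$ and $\beta=2-1/\kappa_2$. Consider a smooth periodic solution on $[T,\infty)$, $T\geq 1$, with $v(T)\not\equiv0$. Suppose that the left-hand side of (7) with $k=2$ decays faster than every power of $t$. Then
$$\|v(t)\|_2\ge \|v(T)\|_2\exp\Big(-C\int_T^t\xi^{\beta-1}d\xi\Big).$$

For $\kappa_2>1/2$, the exponent $\beta$ in (7) therefore cannot be increased. For $\kappa_2\le1/2$, the conclusion contradicts the hypothesis, so such rapid relaxation is impossible unless $v$ vanishes.

*Proof.* We use the classical Dirichlet quotient argument (Bardos–Tartar, Foias–Saut). Put $\mu_0=\kappa_2A(t+t_*)^{\beta-1}$ and $a=\mu/\mu_0$. The profiles in (7) solve the system with $v=0$. So the hypothesis and the equations show that $a-1$ and $\partial_ta$ decay uniformly faster than every power of $t$.

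Let $\mathbb P$ be the Leray projection, $\mathcal L=-\nu\mathbb P\operatorname{div}(aD\,\cdot)$ and $f=-\mathbb P(v\cdot\nabla v)$. Then $\partial_tv+\mu_0\mathcal Lv=f$ and $(f,v)=0$. As long as $v\ne0$, the quotient $Z=(\mathcal Lv,v)/\|v\|_2^2$ satisfies
$$Z'=\frac{-2\mu_0\|\mathcal Lv-Zv\|_2^2+2(\mathcal Lv-Zv,f)+\nu\int\partial_ta\,|Dv|^2}{\|v\|_2^2}\le C\Big(\frac{\|v\|_\infty^2}{\mu_0}+\|\partial_ta\|_\infty\Big)Z.$$
The coefficient on the right is integrable in time, so $Z$ is bounded. Integrating $(\ln\|v\|_2)'=-\mu_0Z$ gives the lower bound, which also shows that $v$ never vanishes. ∎
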